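\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hr}{(H_\rho)}
\newcommand{\Ht}{(H_{\rm tail})}
\newcommand{\Hm}{(H_{\rm mom})}

\begin{document}
\title{Homogenization of a singular random parabolic PDE with time varying coefficients: all scalings, all dimensions, and the critical tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the heat equation in $\R^d$ with a large real random potential, which oscillates at the scale $\eps^\alpha$ in time and $\eps^\beta$ in space. We find the limit of the solution for every $d\ge1$ and every pair $(\alpha,\beta)$. The potential needs no regularity, and its maximal correlation coefficient may tend to zero arbitrarily slowly. The limit is stochastic if $\beta=0$, or if $\alpha=0$ and $d=1$, and deterministic otherwise. Our assumption on the size of the potential is a tail condition with an explicit exponent depending on $(\alpha,\beta,d)$. For nonnegative Poisson shot noise, once centered, this condition is necessary and sufficient for homogenization.
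\end{abstract}

\section{Introduction}

This paper describes the behaviour, as $\eps\to0$, of the solution of
\begin{equation}\label{eq}
\left\{\begin{aligned}
\frac{\partial u^\eps}{\partial t}(t,x)&=\frac12\Delta u^\eps(t,x)+A\,c\Big(\frac t{\eps^\alpha},\frac x{\eps^\beta}\Big)u^\eps(t,x),\quad t\ge0,\ x\in\R^d;\\
u^\eps(0,x)&=g(x).
\end{aligned}\right.
\end{equation}
Here $\alpha,\beta\ge0$ are not both zero, and $g$ is continuous with $\int g^2e^{-a|x|^2}dx<\infty$ for all $a>0$. The real random field $c$ on $\R^{1+d}$, defined under a probability $P$ with expectation $E$, is jointly measurable, stationary, centered and continuous in mean square. Its correlation function is $\Phi(z)=E[c(0)c(z)]$. The amplitude $A=A_\eps$, and an exponent $p$ which governs our results, are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|c|c}
&\text{regime}&A&p\\ \hline
\text{(I)}&\alpha\ge2\beta&\eps^{-\alpha/2}&2+2d\beta/\alpha\\
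\text{(II)}&\alpha<2\beta,\ d=1&\eps^{-\alpha/4-\beta/2}&4(\alpha+\beta)/(\alpha+2\beta)\\
\text{(III)}&\alpha<2\beta,\ d=2&\eps^{-\beta}|\log\eps|^{-1/2}&4\\
&\alpha<2\beta,\ d\ge3&\eps^{-\beta}&2d-(d-2)\alpha/(2\beta)
\end{array}
\]
We put $f(r)=r^{-p}$, except in regime (III) with $d=2$, where $f(r)=r^{-4}\log^2(2+r)$.

Let $\F_S$ be the completed $\sigma$-algebra generated by $\{c(z),z\in S\}$. Let $\rho(r)$ be the supremum of the correlation between elements of $L^2(\F_S)$ and $L^2(\F_{S'})$, over all bounded sets $S,S'$ at distance at least $r$. We always assume
\[
\rho(r)\to0\quad\text{as }r\to\infty.\leqno\Hr
\]
When $\alpha=0$ it is enough to consider sets whose projections on $\R^d$ are at distance at least $r$, so that time independent potentials are allowed. With $\bar c=\operatorname{ess\,sup}_{[0,1)^{1+d}}|c|$, our main integrability assumption is
\[
E\,\bar c^{\,\max(2,d/2)}<\infty\quad\text{and}\quad P(\bar c>r)=o(f(r))\ \text{ as }r\to\infty.\leqno\Ht
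\]
To cover fields which are not locally bounded, we also allow the alternative
\[
E|c(0)|^q<\infty\quad\text{for some }q>2d+2.\leqno\Hm
\]

Under $\Hr$ and either of these two assumptions, we prove the following.
\begin{itemize}
\item If $\alpha,\beta>0$, or if $\alpha=0$ and $d\ge2$, then $u^\eps$ converges in probability, locally uniformly, to the solution of $\partial_tu=\frac12\Delta u+\Sigma u$, with an explicit constant $\Sigma$ (Theorem \ref{th-det}).
\item In the remaining cases $u^\eps$ converges in law, as a continuous function of $(t,x)$, to the Feynman--Kac solution of a Stratonovich SPDE (Theorem \ref{th-sto}).
\end{itemize}
Moreover, $\Ht$ cannot be weakened in the first statement. For shot noise potentials, which have a finite range of dependence and may be smooth, it is \emph{equivalent} to homogenization. If their tail has an exponent smaller than $p$, the solution diverges even at a fixed point (Theorem \ref{th-nec}). In dimension one, $E\bar c^{\,3}<\infty$ suffices for all $(\alpha,\beta)$, and $3$ is the least such exponent.

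The value of $p$ can be explained as follows. In regimes (I) and (II), one correlation cell in which $c$ is of order $A$ changes the solution nearby by a factor of order one. There are about $\eps^{-\alpha-d\beta}=A^p$ cells in a unit cube, and none should be that high. In regime (III), a high cell can multiply the solution by $\exp(\eps^{\alpha-2\beta})$. It is then felt at the distance $\eps^{\alpha/2-\beta}\gg1$, and many more cells must be counted.

Pardoux and Piatnitski \cite{PP} introduced this problem for $d=1$ and bounded $c$. They treated $\alpha\ge2\beta$ under a polynomial rate of uniform mixing, which implies $\Hr$, with H\"older regularity in $x$ if $\beta=0$. They also treated $\alpha=0$, for fields of class $C^2$ in time. Hairer, Pardoux and Piatnitski \cite{HPP} settled the remaining range $0<\alpha<2\beta$ in $d=1$. They require that $c$ and $\partial_xc$ have moments of all orders, and that $\rho$ decay faster than any power (or a sufficiently large one). For $d\ge3$, Gu and Bal \cite{GB} obtained pointwise convergence for an \emph{imaginary} potential, bounded and with a finite range of dependence, so that the Feynman--Kac weight has modulus one. They leave $d=2$, $\alpha\le2\beta$ open. See \cite{IPP,GB2} for time independent potentials. Real Gaussian potentials in higher dimensions were studied through Duhamel expansions by Bal \cite{B1,B2}; the homogenization theorem of \cite{B1} holds for short times. We know of no earlier result for real non-Gaussian potentials of this generality in $d\ge2$, nor of a sharp integrability condition in any dimension.

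The comparison of independent Brownian paths, and the truncation used to pass to the limit in law, come from \cite{PP}. The main new step is the uniform integrability of the Feynman--Kac weight. It combines the probabilistic John--Nirenberg inequality \cite{SV,Le} with an argument in the spirit of greedy lattice animals \cite{CGGK}. That the highest values of the environment determine a critical moment is familiar for polymer models \cite{DZ,BTW}.

We do not claim that the exponent in $\Hm$ is optimal, and our necessity result concerns the upper tail of $c$. For $\alpha=0$, \cite{PP} uses a one-sided mixing condition, which we do not claim to cover.

Section 2 contains the Feynman--Kac formula and a moment bound. Section 3 gives a criterion for uniform integrability, which is checked in Section 4. Section 5 deals with the weak convergence of the exponent. The deterministic and stochastic limits are obtained in Sections 6 and 7, and necessity is proved in Section 8.

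\section{The Feynman--Kac formula}

Write $\tau=\eps^\alpha$, $\ell=\eps^\beta$, $N=\tau^{-1}\ell^{-d}$ and $V(t,x)=Ac(t/\tau,x/\ell)$. Let $B$ be a Brownian motion independent of $c$, and $\Gamma_t$ the heat kernel. By the solution of \eqref{eq} we mean
\[
u^\eps(t,x)=\E\Big[g(x+B_t)\exp\int_0^tV(t-s,x+B_s)ds\Big].
\]
Fix an integer $T\ge1$. The law of the reversed field $c(T/\tau-t,x)$ does not depend on $\eps$. This field satisfies the same hypotheses as $c$, and gives the same quantities $\Sigma$, $R$, $\Psi$ below. After renaming it, we may replace $u^\eps(T-s,x)$ by
\[
v^\eps(s,x)=\E_{s,x}\big[g(X_T)e^{Y_{s,T}(V)}\big],\qquad Y_{s,t}(U)=\int_s^tU(r,X_r)dr,
\]
where $X$ is a Brownian motion with $X_s=x$ under $\P_{s,x}$. For $J=[s,t]$ we also write $Y_J$. On $[0,T]\times\R^d$, the function $\E_{s,x}g^2(X_T)$ is locally bounded and $\E_{s,x}g(X_T)$ is continuous.

Throughout, $\eps$ is small. The constants $C$, and those implied by $\lesssim$ and $\asymp$, do not depend on $\eps$. The norm of $L^q(P)$ is $\|\cdot\|_q$.

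Let $D_j=j+[0,1)^{1+d}$, $j\in\Z^{1+d}$, and $\bar c_j=\operatorname{ess\,sup}_{D_j}|c|$. The \emph{cell} $D_j^\eps$ is the image of $D_j$ under $(t,x)\mapsto(\tau t,\ell x)$. Only cells which meet $[0,T]\times\R^d$ will matter. Let $Q_i=i+[0,1)^d$, $i\in\Z^d$, and $V_i=V\one_{Q_i}(x)$. The expected time spent in a given cell, during a time interval of length $s$, is at most $G(s\wedge\tau)$, where
\[
G(s)=\int_0^s\min(1,\ell^dr^{-d/2})\,dr .
\]
The function $G$ is concave, and in all regimes
\begin{equation}\label{AG}
A^2G(\tau)\asymp1 .
\end{equation}

We use the Rosenthal inequality of Utev and Peligrad \cite[Theorem 2.1]{UP} in the following form. Let $\xi_j$ be finitely many centered variables, such that the maximal correlation between any two disjoint subfamilies is at most $1/2$. Then for $q\ge2$
\begin{equation}\label{R1}
E\Big|\sum\xi_j\Big|^q\le C_q\Big(\sum E\xi_j^2\Big)^{q/2}+C_q\sum E|\xi_j|^q .
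\end{equation}
Splitting the indices into finitely many residue classes and using $\Hr$, we see that \eqref{R1} holds whenever $\xi_j$ is $\F_{D_j}$-measurable. It also holds for variables indexed by $i\in\Z^d$ which depend only on $V$ in $[0,T]\times Q_i$. For nonnegative instead of centered variables, interpolating $\sum E\xi_j^2$ between the first and the $q$-th moments gives
\begin{equation}\label{R2}
E\Big(\sum\xi_j\Big)^q\le C_q\Big(\sum E\xi_j\Big)^q+C_q\sum E\xi_j^q .
\end{equation}

For a compactly supported signed measure $\mu$, set $c(\mu)=\int c\,d\mu$ and $\|\mu\|^2=\sum_j|\mu|(D_j)^2$. By \eqref{R1}, for any function $\phi$ such that $\phi(c)$ is centered,
\begin{equation}\label{R3}
E\Big|\int\phi(c)d\mu\Big|^q\lesssim\|\phi(c(0))\|_2^q\,\|\mu\|^q+\|\phi(c(0))\|_q^q\sum_j|\mu|(D_j)^q .
\end{equation}
Given a path $X$ and an interval $J$, let $\mu_J$ be $A$ times the image of Lebesgue measure on $J$ under $r\mapsto(r/\tau,X_r/\ell)$. Then $Y_J(V)=c(\mu_J)$ and $\mu_J(D_j)=Ao_j$, where $o_j$ is the time spent in $D_j^\eps$ during $J$.

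\begin{lemma}\label{occ}
Let $J=[s,t]\subset[0,T]$, $k\ge1$ and $q\ge2$. Uniformly in $x$,
\begin{equation}\label{occ1}
\E_{s,x}\sum_jo_j^k\lesssim|J|A^{2-2k},\qquad\E_{s,x}\|\mu_J\|^q\lesssim|J|^{q/2}.
\end{equation}
If $\phi(c)$ is centered and $U(t,x)=A\phi(c(t/\tau,x/\ell))\one_{Q_0}(x)$, then
\begin{equation}\label{ann}
\int_{\R^d}E\,\E_{s,y}|Y_J(U)|^qdy\lesssim\|\phi(c(0))\|_2^q|J|^{q/2}+\|\phi(c(0))\|_q^q|J|A^{2-q}.
\end{equation}
\end{lemma}
\begin{proof}
For an integer $k$, write $o_j^k$ as $k!$ times an integral over ordered times. By the Markov property, each of the last $k-1$ times contributes at most $G(\tau)$. The first one, summed over $j$, contributes $|J|$. This and \eqref{AG} give the first bound, and H\"older's inequality extends it to real $k$. Since $\sum o_j=|J|$, we have $(\sum o_j^2)^{q/2}\le|J|^{q/2-1}\sum o_j^{q/2+1}$, whence the second bound.

Now apply \eqref{R3} for a fixed path, then \eqref{occ1} from the hitting time of $\bar Q_0$. The integrand of \eqref{ann} is thus bounded by the right-hand side times the probability of hitting $\bar Q_0$ before $T$. That probability is integrable in $y$.
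\end{proof}

\section{A criterion for uniform integrability}

For a potential $U$ and an interval $J\subset[0,T]$, define the seminorms
\[
[U]_J=\sup_{[s,t]\subset J,\ x\in\R^d}\E_{s,x}|Y_{s,t}(U)|,\qquad\kappa_\delta(U)=\sup_{|J|\le\delta}[U]_J .
\]
If $|U|\le U'$ a.e., then $[U]_J\le[U']_J$. Under either $\Ht$ or $\Hm$, $V_i$ belongs a.s.\ to $L^q([0,T]\times\R^d)$ for some $q>1+d/2$. By H\"older's inequality, $[U]_J\le C|J|^{1-(d+2)/(2q)}\|U\|_{L^q}$ for such $q$. Hence $\kappa_\delta(V_i)\to0$ as $\delta\to0$ for fixed $\eps$, and $[V_i]_J$ is measurable and continuous in $J$. We put
\[
Y^*(U)=\sup_{s\le r\le r'\le T}|Y_{r,r'}(U)|,
\]
where $s$ is the starting time of the path. The next lemma is a form of the John--Nirenberg inequality \cite{SV,Le}.

\begin{lemma}\label{JN}
Let $U\in L^q$ with $q>1+d/2$. If $[0,T]$ can be divided into $b$ intervals $J$ with $[U]_J\le1/200$, then $\E_{s,x}e^{8Y^*(U)}\le e^{2b}$ for all $(s,x)$.
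\end{lemma}
\begin{proof}
Let $[s,t]$ lie in one of the intervals, write $Y=Y(16U)$, and let $\sigma$ be the first time $r$ at which $|Y_{s,r}|=1$. By the strong Markov property,
\[
\P_{s,x}(\sigma\le t)\le\E_{s,x}|Y_{s,t}|+\E_{s,x}|Y_{\sigma\wedge t,t}|\le1/6 .
\]
Iterating, $\P_{s,x}(\sup_{r\le t}|Y_{s,r}|\ge k)\le6^{-k}$. Thus $\E_{s,x}\exp\sup_{r\le t}|Y_{s,r}|\le e/(1-e/6)<e^2$. The oscillation is at most twice this supremum, and is subadditive over the intervals. The Markov property completes the proof.
\end{proof}

Let $K_0$ bound, uniformly in the starting point, the expected number of cubes $\bar Q_i$ hit during a time $T$. Applying the strong Markov property at the hitting time of each cube, we get for any finite $\A\subset\Z^d$
\begin{equation}\label{cubes}
\Big[\sum_{i\in\A}V_i\Big]_J\le K_0\max_{i\in\A}\,[V_i]_J .
\end{equation}
Fix $\eta=1/(200K_0)$. Let $b_i$ be the least number of intervals in a partition of $[0,T]$ such that $[V_i]_J<\eta$ on each of them. The $b_i$ are identically distributed, and $b_i$ depends only on $V$ in $[0,T]\times Q_i$. From now on $m$ runs over the powers of $2$. Consider the conditions
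\begin{gather}
\lim_{K\to\infty}\limsup_{\eps\to0}\sum_{m\ge K}m^{d/2}P(b_0>m)=0,\tag{C1}\label{C1}\\
\lim_{\delta\to0}\limsup_{\eps\to0}P(\kappa_\delta(V_0)>a)=0\quad\text{for all }a>0.\tag{C2}\label{C2}
\end{gather}

\begin{proposition}\label{ui}
Assume \eqref{C1}. For a compact set $\mathcal K\subset\R^d$, let
\[
\Xi^\eps=\sup_{s\in[0,T],\,x\in\mathcal K}\E_{s,x}e^{4Y^*(V)} .
\]
Then $\Xi^\eps<\infty$ a.s.\ for small $\eps$, and $\lim_{K\to\infty}\limsup_{\eps\to0}P(\Xi^\eps>K)=0$.
\end{proposition}
\begin{proof}
By stationarity it suffices to consider $x\in Q_0$. Call \emph{animal} a finite subset of $\Z^d$ which contains $0$ and is connected for the $\ell^\infty$ adjacency. There are at most $C^n$ animals of size $n$. The indices of the cubes visited by $X$ form an animal $\A(X)$.

Between two successive displacements of size one in the $\ell^\infty$ norm, $X$ visits at most $3^d$ cubes. The duration $\sigma$ of one displacement satisfies $\E e^{-\lambda\sigma}\le2d\,e^{-\sqrt{2\lambda}}$. Taking $\lambda=k^2/(2T^2)$, we see that $k$ displacements occur before $T$ with probability at most $(2d)^ke^{-k^2/(2T)}$. Hence $\P_{s,x}(|\A(X)|\ge n)\le Ce^{-2a_0n^2}$ for some $a_0>0$.

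For a fixed animal $\A$, take the common refinement of the partitions which define $b_i$, $i\in\A$. By \eqref{cubes}, Lemma \ref{JN} and the Cauchy--Schwarz inequality,
\begin{equation}\label{animal}
\E_{s,x}e^{4Y^*(V)}\le\sum_{n\ge1}C^ne^{-a_0n^2}\max_{|\A|=n}\exp\sum_{i\in\A}b_i .
\end{equation}

For each $k$, divide $\Z^d$ into the blocks $2^kj+\{0,\dots,2^k-1\}^d$, $j\in\Z^d$. Let $\nu_{k,j}$ count the $i$ in block $j$ with $b_i>4^k$. Its mean is $\pi_k=2^{kd}P(b_0>4^k)$, and $E\nu_{k,j}^q\lesssim\pi_k+\pi_k^q$ by \eqref{R2}. Fix $\theta\in(0,1/2)$ and $q>2d$. The event
\[
\nu_{k,j}\le\theta(1+|j|_\infty)^{1/2}\quad\text{for all }k\ge k_0,\ j\in\Z^d
\]
fails with probability at most $C_\theta\sum_{k\ge k_0}(\pi_k+\pi_k^q)$.

Suppose that it holds, and let $\A$ be an animal of size $n$. If $2^k\ge n$, then $\A$ meets only blocks with $|j|_\infty\le1$, for which $\nu_{k,j}=0$. If $2^k<n$, cover $\A$ by a walk of $2n$ steps. This shows that $\A$ meets at most $Cn2^{-k}$ blocks, and they all have $|j|_\infty\le2n2^{-k}$. Therefore
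\[
\sum_{i\in\A}b_i\le4^{k_0}n+C\theta\sum_{2^k<n}4^k(n2^{-k})^{3/2}\le4^{k_0}n+C'\theta n^2 .
\]
Choose $\theta$ with $C'\theta<a_0$. On our event, \eqref{animal} is then bounded by a constant depending only on $k_0$. Both claims follow from \eqref{C1} by letting $k_0\to\infty$.
\end{proof}

\begin{proposition}\label{equi}
Assume \eqref{C1} and \eqref{C2}. Then $v^\eps$ is a.s.\ continuous for small $\eps$. Its modulus of continuity $w^\eps$ on $[0,T]\times\mathcal K$ satisfies $\lim_{\delta\to0}\limsup_{\eps\to0}P(w^\eps(\delta)>a)=0$ for all $a>0$.
\end{proposition}
\begin{proof}
Write $Y=Y(V)$ and let $s\le s'\le(s+3\delta)\wedge T$. We have $|e^{Y_{s,T}}-e^{Y_{s',T}}|\le e^{Y^*}(1\wedge|Y_{s,s'}|)$. Hence, by H\"older's inequality,
\[
|v^\eps(s,x)-\Gamma_{s'-s}*v^\eps(s',\cdot)(x)|^4\le C\,\Xi^\eps\Big(\P\big(\sup_{r\le3\delta}|B_r|>1\big)+\sum_i\kappa_{3\delta}(V_i)\Big).
\]
The sum runs over the finitely many cubes within distance one of $\mathcal K$. So the right-hand side is small for small $\delta$, both in the sense of \eqref{C2} and a.s.\ for fixed $\eps$.

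Now take two points whose distance is much smaller than $\delta$. If both times exceed $T-3\delta$, choose $s'=T$ and use the continuity of $\E_{s,x}g(X_T)$. Otherwise choose a common $s'$ which exceeds both times by an amount in $[\delta,2\delta]$. H\"older's inequality gives $\Gamma_{s'-s}*|v^\eps(s',\cdot)|^{4/3}(x)\le C(\Xi^\eps)^{1/3}$ at both points. So the two convolutions differ by at most $C(\Xi^\eps)^{1/4}$ times the fourth root of the $L^1$ distance between the two heat kernels. For fixed $\delta$, this distance tends to zero uniformly with the distance between the points.
\end{proof}

\section{Estimates in a unit cube}

This section is devoted to the proof of the following.

\begin{proposition}\label{local}
Under $\Hr$, each of $\Ht$ and $\Hm$ implies \eqref{C1} and \eqref{C2}.
\end{proposition}

Given $0\le s<t\le T$ with $t-s\le1$, let $\mathcal J$ be the family of maximal dyadic intervals $[a,a+h)\subset[s,t)$ such that $a\ge s+h$. They form a partition of $(s,t)$. By maximality, $a<s+3h$ or $a>t-2h$. So at most three of them have length $h$, and these lie in $[s,s+4h]\cup[t-2h,t]$. Since $\Gamma_{a-s}\le h^{-d/2}$, Jensen's inequality gives for $J\in\mathcal J$ of length $h$
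\begin{equation}\label{Z}
\E_{s,x}|Y_J(U)|\le Z_h(U):=\Big(h^{-d/2}\sum_{a\in h\Z\cap[0,T)}\int_{\R^d}\E_{a,y}|Y_{a,a+h}(U)|^qdy\Big)^{1/q}.
\end{equation}
The right-hand side does not depend on $(s,t,x)$.

\subsection{The case of $\Hm$}

Take $\phi(c)=c$ and the exponent $q$ of $\Hm$. If $|J|\ge A^{-2}$, the right-hand side of \eqref{ann} is at most $C|J|^{q/2}$. If $|J|<A^{-2}$, Minkowski's inequality bounds the left-hand side by $C(A|J|)^q\le C|J|^{q/2}$. Thus $\|Z_h(V_0)\|_q\lesssim h^{1/2-(d+2)/(2q)}$. Summing over dyadic $h\le\delta$,
\[
\|\kappa_\delta(V_0)\|_q\lesssim\delta^{1/2-(d+2)/(2q)}.
\]
This gives \eqref{C2}. It also gives $P(b_0>Tm)\lesssim m^{-(q-d-2)/2}$, and \eqref{C1} follows because $q>2d+2$.

\subsection{The case of $\Ht$}

Here $j$ runs over the $O(N)$ cells which meet $[0,T]\times Q_0$. Note that $P(\bar c>r)\le Cf(r)$ for all $r>0$, and $f(\lambda r)\le\lambda^{-p}f(r)$ for $\lambda\le1$. Set
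\[
H_m=\frac1{A\,G(\tau/m)},\qquad\psi(H)=E\min(1,\bar c/H)^q .
\]

\begin{lemma}\label{scales}
We have $Nf(A)\lesssim1$ and $ANf(A)\lesssim m^{-1/2}H_m$. If $q>\max(p,d/2)$, then $N\sum_mm^{d/2}\psi(H_m)\to0$ as $\eps\to0$.
\end{lemma}
\begin{proof}
By dominated convergence, $\psi(H)=q\int_0^1y^{q-1}P(\bar c>yH)dy=o(f(H))$ as $H\to\infty$. Also $H_m\ge H_1\asymp A\to\infty$. So for the last claim it is enough that $\sigma:=N\sum_mm^{d/2}f(H_m)$ be bounded.

In regime (I), $N=A^p$ and $H_m=mA$, so $\sigma$ is bounded if $p>d/2$. If $p\le d/2$, we use instead $N\le A^{d/2}$ and
\[
\sum_m(mA)^{d/2}\psi(mA)\lesssim E\big[\bar c^{\,d/2}\min(1,\bar c/A)^{q-d/2}\big]\to0 .
\]
In regime (II), $N=A^p$ and $G(s)\le2\ell\sqrt s$, so $H_m\gtrsim\sqrt mA$. As $p\ge2$, $\sigma$ is bounded.

In regime (III), let $n=\sqrt\tau/\ell$, a negative power of $\eps$. From $G(s)\le s$ and $A\le1/\ell$ we get $H_m\gtrsim A\max(1,m/n^2)\ge A\sqrt m/n$. If $d\ge3$, then $Nf(A)=n^{-d}$. If $d=2$, then $Nf(A)\asymp n^{-2}|\log\eps|^4$. In both cases $Nf(A)\lesssim1/n$, which gives the first two claims. For $d\ge3$ we have $p>d/2$, so
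\[
\sigma\lesssim\sum_m(m/n^2)^{d/2}\max(1,m/n^2)^{-p}\lesssim1 .
\]
For $d=2$, $G(s)\asymp\ell^2\log(1+s/\ell^2)$. Hence $H_m\asymp H/\log(1+n^2/m)$ with $H=1/(A\ell^2)$, and $Nf(H)\asymp n^{-2}$. Since $f(yH)\lesssim(y^{-4}+y^{-3})f(H)$ for all $y>0$,
\[
\sigma\lesssim\sum_m\frac m{n^2}\Big[\log^4\Big(1+\frac{n^2}m\Big)+\log^3\Big(1+\frac{n^2}m\Big)\Big]\lesssim1.\qedhere
\]
\end{proof}

Below, $\lambda$ and $\lambda'$ are dyadic numbers in $(0,1]$. We first bound the effect of the cells of a given height, without using any cancellation.

\begin{lemma}\label{kato}
Let $U_\lambda=\lambda A^2\sum_j\one_{\{\bar c_j>\lambda A/2\}}\one_{D_j^\eps}$. For $q\ge\max(d+2,2p)$, we have $\|\kappa_{\lambda^4}(U_\lambda)\|_q\lesssim\lambda^{1/2}$.
\end{lemma}
\begin{proof}
Let $\delta=\lambda^4$ and $\pi=P(\bar c>\lambda A/2)$. Then $A^2\pi\lesssim\lambda^{-2}$ since $E\bar c^{\,2}<\infty$, and $N\pi\lesssim\lambda^{-p}$ by Lemma \ref{scales}.

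For $h\le2$, group the cells into boxes made of $n_h=\lceil h/\tau\rceil\lceil\sqrt h/\ell\rceil^d$ cells, with $\lceil h/\tau\rceil$ of them in the time direction. Let $M_h$ be the largest number of cells with $\bar c_j>\lambda A/2$ in one box. There are at most $Ch^{-1-d/2}$ boxes. Bounding $M_h^q$ by a sum over boxes and using \eqref{R2},
\[
\|M_h\|_q\lesssim h^{-(d+2)/(2q)}n_h\pi+(N\pi)^{1/q}.
\]

Cover the time elapsed since the start of the path by $[0,h_0]$, where $h_0=\delta\wedge\ell^2$, and by the windows $(h/2,h]$, where $h=2^kh_0<2\delta$ and $k\ge1$. Each window meets a bounded number of time layers of boxes of scale $h$. During the window, the expected time spent in one cell is at most
\[
g_h=(h\wedge\tau)\min(1,\ell^dh^{-d/2})
\]
times $Ce^{-k'^2/C}$, where $k'$ is the spatial distance from the starting point, counted in boxes. Hence $\kappa_\delta(U_\lambda)\lesssim\lambda A^2\sum_hg_hM_h$.

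Now $g_hn_h\lesssim h$, and $\sum_hg_h\lesssim G(\tau)$. To see the latter, note that $g_{h_0}\le G(\tau)$, that the other terms with $h\le\tau$ are comparable to $G(h)-G(h/2)$, and that the remaining ones form a geometric series. By \eqref{AG},
\[
\|\kappa_\delta(U_\lambda)\|_q\lesssim\lambda A^2\pi\delta^{1/2}+\lambda(N\pi)^{1/q}\lesssim\lambda+\lambda^{1-p/q}.\qedhere
\]
\end{proof}

Let $V^\lambda$ be the potential $U$ of Lemma \ref{occ} with $\phi(c)=c\one_{\{|c|\le\lambda A\}}-E[c\one_{\{|c|\le\lambda A\}}]$. Since $A\,E[|c|\one_{\{|c|>\lambda A\}}]\le C/\lambda$, we have a.e.\ in $[0,T]\times\R^d$
\begin{equation}\label{diff}
|V^\lambda-V^{\lambda/2}|\le U_\lambda+\frac C\lambda,\qquad|V_0-V^\lambda|\le\tilde U_\lambda+\frac C\lambda,
\end{equation}
where $\tilde U_\lambda=A\sum_j\bar c_j\one_{\{\bar c_j>\lambda A\}}\one_{D_j^\eps}$. In the proof of the next lemma, the truncation level depends on the time scale.

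\begin{lemma}\label{bulk}
For every $q<\infty$, $\|\kappa_{\lambda^4}(V^\lambda)\|_q\lesssim\lambda^{1/2}$.
\end{lemma}
\begin{proof}
We may take $q\ge\max(4d+8,2p)$. For dyadic $h\le\lambda^4$, let $\lambda_h\le\lambda$ be the dyadic number with $\lambda_h^4/16<h\le\lambda_h^4$. At level $\lambda_h$ we have $\|\phi(c(0))\|_2\le C$ and $\|\phi(c(0))\|_q^q\lesssim(\lambda_hA)^{q-2}$. So \eqref{ann} gives
\[
EZ_h(V^{\lambda_h})^q\lesssim h^{-1-d/2}\big(h^{q/2}+h\lambda_h^{q-2}\big)\lesssim h^{q/8}.
\]
Let $t-s\le\lambda^4$. On an interval $J\in\mathcal J$ of length $h$, write
\[
V^\lambda=V^{\lambda_h}+\sum_{\lambda_h<\lambda'\le\lambda}(V^{\lambda'}-V^{\lambda'/2}).
\]
A given $\lambda'$ occurs only for $h\le\lambda'^4/16$. All the corresponding intervals $J$ lie in the union of two intervals of length at most $\lambda'^4$. By \eqref{Z} and \eqref{diff},
\[
\kappa_{\lambda^4}(V^\lambda)\le3\sum_{h\le\lambda^4}Z_h(V^{\lambda_h})+2\sum_{\lambda'\le\lambda}\big(\kappa_{\lambda'^4}(U_{\lambda'})+C\lambda'^3\big).
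\]
It remains to take norms and use Lemma \ref{kato}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{local}]
For fixed $\lambda$,
\[
P(\tilde U_\lambda\not\equiv0)\lesssim NP(\bar c>\lambda A)=o(Nf(A))\to0 .
\]
With \eqref{diff} and Lemma \ref{bulk}, this proves \eqref{C2}.

For \eqref{C1}, let $m$ be large and choose $m^{-1/(4p)}\le\lambda<2m^{-1/(4p)}$. Let $\nu$ be the number of cells with $\bar c_j>\lambda A$, and $S$ the sum of the corresponding $\bar c_j$. We claim that $b_0\le(T+3)m$ on the event
\begin{equation}\label{good}
\kappa_{\lambda^4}(V^\lambda)\le\eta/4,\qquad\nu\le m,\qquad S\le\eta H_m/4 .
\end{equation}
Let $S_k$ be the contribution to $S$ of the time layer $[k\tau,(k+1)\tau)$. If $S_k>0$, divide this layer into $\lceil mS_k/S\rceil$ equal intervals. On each such interval $J$, the concavity of $G$ gives
\[
[\tilde U_\lambda]_J\le AS_k\,G\Big(\frac{\tau S}{mS_k}\Big)\le AS\,G(\tau/m)=\frac S{H_m}\le\frac\eta4 .
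\]
In the other layers $\tilde U_\lambda=0$. Add the multiples of $\lambda^4$ to the division points. We obtain at most $T\lambda^{-4}+m+2\nu\le(T+3)m$ intervals. On each of them, \eqref{diff} gives $[V_0]_J\le\eta/2+C\lambda^3<\eta$. This proves the claim.

We now estimate the probability that \eqref{good} fails, with $q$ large. The first condition fails with probability $O(\lambda^{q/2})$. By Lemma \ref{scales}, $E\nu\lesssim\lambda^{-p}\le m^{1/4}$, so $P(\nu>m)\lesssim m^{-3q/4}$ by \eqref{R2}. By the same lemma,
\[
ES\lesssim N\lambda Af(\lambda A)\lesssim\lambda^{1-p}m^{-1/2}H_m\le m^{-1/4}H_m .
\]
If $S>\eta H_m/4$, the same inequality holds with each term $\bar c_j$ of $S$ replaced by $\bar c_j\wedge H_m$. Applying \eqref{R2} to these variables, we get $P(S>\eta H_m/4)\lesssim m^{-q/4}+N\psi(H_m)$. Altogether, for $q$ large enough,
\[
P(b_0>(T+3)m)\lesssim m^{-d}+N\psi(H_m),
\]
and \eqref{C1} follows from Lemma \ref{scales}.
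\end{proof}

\section{Weak convergence of the exponent}

This section uses only $\Hr$ and $Ec(0)^2<\infty$. The first two lemmas are weighted versions of arguments of Bradley \cite{Br} and Peligrad \cite{Pe}. When $\alpha=0$, all measures are carried by $[0,T]\times\R^d$.

Since $\Phi$ is not assumed to be integrable, we introduce
\[
\Phi_M(z)=\Phi(z)\prod_{k=0}^d(1-|z_k|/M)_+,\qquad M\ge T.
\]
The factor for the time variable $z_0$ is omitted when $\alpha=0$. Write $\Theta_\varphi(\mu,\mu')=\iint\varphi(z-z')\mu(dz)\mu'(dz')$, so that $\Theta_\Phi(\mu,\mu')=E[c(\mu)c(\mu')]$.

\begin{lemma}\label{fejer}
There is a function $\omega$, with $\omega(M)\to0$ as $M\to\infty$, such that
\[
|\Theta_{\Phi-\Phi_M}(\mu,\mu')|\le\omega(M)(\|\mu\|^2+\|\mu'\|^2).
\]
\end{lemma}
\begin{proof}
By polarization we may take $\mu'=\mu$. Divide $\R^{1+d}$ into cubes $Q$ of side $M$ (into columns if $\alpha=0$), with a uniform random shift. Then $\Theta_{\Phi_M}(\mu,\mu)$ is the average of $\sum_QE\,c(\mu\one_Q)^2$ over the shift.

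Let $\mu^\circ$ be the restriction of $\mu$ to the points at distance at least $\sqrt M$ from the boundaries of the cubes. The average of $\|\mu-\mu^\circ\|^2$ is at most $CM^{-1/2}\|\mu\|^2$. Use \eqref{R3} with $q=2$, and the inequality $\sum_Q\|\mu\one_Q\|^2\le\|\mu\|^2$. They show that replacing $\mu$ by $\mu^\circ$ changes both $E\,c(\mu)^2$ and $\sum_QE\,c(\mu\one_Q)^2$ by at most $C\|\mu\|\,\|\mu-\mu^\circ\|$.

Finally, give the cubes independent fair signs, and let $\mu_\pm$ be the restriction of $\mu^\circ$ to the cubes of sign $\pm$. The sum $\sum_{Q\ne Q'}E[c(\mu^\circ\one_Q)c(\mu^\circ\one_{Q'})]$ is four times the average of $E[c(\mu_+)c(\mu_-)]$. It is therefore at most $C\rho(\sqrt M)\|\mu\|^2$ in absolute value.
\end{proof}

Call \emph{slice} a set of indices $j$ with a prescribed time coordinate if $\alpha>0$, and with a prescribed first space coordinate if $\alpha=0$. Its \emph{weight} is the sum of $|\mu|(D_j)^2$ over the slice. Let $w(\mu)$ be the largest weight of a slice.

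\begin{lemma}\label{clt}
For each $L$, we have $Ee^{ic(\mu)}-e^{-Ec(\mu)^2/2}\to0$ as $w(\mu)\to0$, uniformly over $\|\mu\|\le L$.
\end{lemma}
\begin{proof}
By \eqref{R3} with $q=2$, we may replace $c$ by a bounded centered truncation. Fix integers $k$ and $r$. If $w(\mu)\le L^2/k$, consecutive slices can be gathered into at most $k+1$ groups, each of weight at most $2L^2/k$. Delete the first $r$ slices of each group. This changes $c(\mu)$ by $O(\sqrt{kr\,w(\mu)})$ in $L^2$.

Let $\xi_l$ be the contributions of the remaining groups, which are at distance at least $r$ from each other. Then
\[
\Big|Ee^{i\sum\xi_l}-\prod Ee^{i\xi_l}\Big|+\Big|E\Big(\sum\xi_l\Big)^2-\sum E\xi_l^2\Big|\le C_Lk^2\rho(r).
\]
By \eqref{R3}, $\sum E|\xi_l|^3\le C_Lk^{-1/2}$. Hence $|\prod Ee^{i\xi_l}-e^{-\sum E\xi_l^2/2}|\le C_Lk^{-1/2}$. Let $w(\mu)\to0$, then $r\to\infty$, then $k\to\infty$.
\end{proof}

\begin{proposition}\label{joint}
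Let $X^1,\dots,X^k$ be independent Brownian motions started from points $(s_l,x_l)$, and let $\mu^l$ be the measure $\mu_{[s_l,T]}$ of $X^l$. Assume that $\Theta_\Phi(\mu^l,\mu^{l'})\to\Theta^{ll'}$ in $\P$-probability for all $l,l'$. Then, under $P\otimes\P$, $(X^l_T,c(\mu^l))_{l\le k}$ converges in law to $(X_T^l,\zeta^l)_{l\le k}$. Given the paths, $\zeta$ is centered Gaussian with covariance $(\Theta^{ll'})$.
\end{proposition}
\begin{proof}
By \eqref{occ1}, $\|\mu^l\|$ is bounded in $\P$-probability. Let $t^*$ be the longest time spent by $X^l$ in the cells of a single slice. If $\alpha>0$, then $t^*\le\tau$. If $\alpha=0$, then $t^*\to0$ a.s., because the first coordinate of $X^l$ has a bounded local time. By Cauchy--Schwarz and \eqref{occ1},
\[
w(\mu^l)^2\le t^*A^4\sum_jo_j^3\to0\quad\text{in probability}.
\]
Apply Lemma \ref{clt} to the linear combinations of the $\mu^l$, and integrate the resulting characteristic functions over the paths.
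\end{proof}

To return to the solution, put $g_K=(g\wedge K)\vee(-K)$ and
\[
v_K^\eps(s,x)=\E_{s,x}\big[g_K(X_T)(e^{Y_{s,T}(V)}\wedge K)\big].
\]
For $x\in\mathcal K$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{trunc}
|v^\eps-v_K^\eps|(s,x)\le(\Xi^\eps)^{1/4}\big(\E_{s,x}|g-g_K|^2(X_T)\big)^{1/2}+C(\Xi^\eps)^{1/2}/K .
\end{equation}

\section{The case $\alpha,\beta>0$ and the case $\alpha=0$, $d\ge2$}

These are exactly the cases in which
\begin{equation}\label{homog}
A^2\tau\ell^d\to0 .
\end{equation}
For a continuous function $\varphi$ with compact support (in $x$ only, if $\alpha=0$), define
\begin{equation}\label{Sigma}
\Sigma(\varphi)=\begin{cases}
\int_0^\infty\varphi(t,0)\,dt,&\alpha>2\beta,\\[2pt]
\int_0^\infty\int\varphi(t,x)\Gamma_t(x)\,dx\,dt,&\alpha=2\beta,\\[2pt]
\int_0^\infty(2\pi t)^{-1/2}\int\varphi(t,x)\,dx\,dt,&\alpha<2\beta,\ d=1,\\[2pt]
\frac{2\beta-\alpha}{2\pi}\int\varphi(0,x)\,dx,&\alpha<2\beta,\ d=2,\\[2pt]
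\int_0^\infty\int\varphi(0,x)\Gamma_t(x)\,dx\,dt,&\alpha<2\beta,\ d\ge3 .
\end{cases}
\end{equation}

\begin{proposition}\label{cov}
The limit $\Sigma=\lim_{M\to\infty}\Sigma(\Phi_M)$ exists. It equals $\Sigma(\Phi)$ whenever that integral converges absolutely. Let $\mu,\mu'$ be the measures $\mu_{[s,T]}$ of two independent Brownian motions started from $(s,x)$. Then
\[
\Theta_\Phi(\mu,\mu)\to2\Sigma\,(T-s),\qquad\Theta_\Phi(\mu,\mu')\to0\qquad\text{in }L^1(\P).
\]
\end{proposition}
\begin{proof}
We first prove the two limits with $\varphi=\Phi_M$ in place of $\Phi$ and $\Sigma(\varphi)$ in place of $\Sigma$. For $r\in[0,T]$, let $k(r)=A^2\E\varphi(r/\tau,B_r/\ell)$. Then
\[
A^2\E|\varphi(r/\tau,B_r/\ell)|\lesssim\bar k(r):=A^2\one_{\{r\le M\tau\}}\min(1,\ell^dr^{-d/2}).
\]
We have $\int\bar k\lesssim1$ by \eqref{AG}, and $\int_\delta^T\bar k\to0$ for each $\delta>0$ by \eqref{homog}.

Moreover $\int_0^Tk\to\Sigma(\varphi)$. In the first three lines of \eqref{Sigma}, this follows from the substitution $r=\tau t$ and dominated convergence. In the last two, the substitution $r=\ell^2t$ gives
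\[
\int_0^Tk=A^2\ell^2\int_0^{T/\ell^2}\E\varphi(t/n^2,B_t)\,dt,\qquad n^2=\tau/\ell^2 .
\]
For $d\ge3$, dominated convergence applies again. For $d=2$, the integrand is $O(1\wedge t^{-1})$ and vanishes for $t>Mn^2$. It equals $(2\pi t)^{-1}(\int\varphi(0,x)dx+o(1))$ for $1\ll t\ll n^2$, and $\log n^2=(2\beta-\alpha)|\log\eps|$. Thus in all cases
\[
\E\Theta_\varphi(\mu,\mu)=2\int_0^{T-s}(T-s-r)k(r)dr\to2\Sigma(\varphi)(T-s).
\]

Divide $[s,T]$ into $L$ equal intervals $J$. The terms $\Theta_\varphi(\mu_J,\mu_{J'})$ with $J\ne J'$ have total $L^1$ norm at most $CL\int r\bar k(r)dr$, which tends to $0$. The terms $\Theta_\varphi(\mu_J,\mu_J)$ are independent and bounded by $C\|\mu_J\|^2$. By \eqref{occ1}, their sum has variance $O(1/L)$. Letting $L\to\infty$ proves the first limit.

For the second one, count time from $s$. The difference of the two paths at times $r,r'$ is Gaussian with variance $r+r'\ge|r-r'|$. Separating $r+r'\le\delta$ from $r+r'>\delta$, we get
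\[
\E|\Theta_\varphi(\mu,\mu')|\lesssim\delta\int\bar k+A^2\tau\ell^d\delta^{-d/2}.
\]
Let $\eps\to0$, then $\delta\to0$.

By Lemma \ref{fejer} and \eqref{occ1}, replacing $\Phi_M$ by $\Phi$ costs at most $C\omega(M)$ in $L^1(\P)$, uniformly in $\eps$. Hence $\Sigma(\Phi_M)$ is a Cauchy family, and both limits hold for $\Phi$. The identification with $\Sigma(\Phi)$ follows by dominated convergence.
\end{proof}

\begin{theorem}\label{th-det}
Let $\alpha,\beta>0$ and $d\ge1$, or $\alpha=0<\beta$ and $d\ge2$. Assume $\Hr$, and either $\Ht$ or $\Hm$. Then $u^\eps$ converges in probability, uniformly on compact subsets of $\R_+\times\R^d$, to $u(t,x)=e^{\Sigma t}\,\Gamma_t*g(x)$, the solution of
\[
\frac{\partial u}{\partial t}=\frac12\Delta u+\Sigma u,\qquad u(0,\cdot)=g .
\]
\end{theorem}
\begin{proof}
Fix $(s,x)$, and let $\zeta$ have the law $N(0,2\Sigma(T-s))$. Propositions \ref{joint} and \ref{cov}, with one and with two paths, give the limits of the first two moments of $v_K^\eps(s,x)$. They show that
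\[
v_K^\eps(s,x)\to\E_{s,x}[g_K(X_T)]\;\E[e^\zeta\wedge K]\quad\text{in }L^2(P).
\]
As $K\to\infty$, the right-hand side tends to $u(T-s,x)$. By \eqref{trunc} and Propositions \ref{ui} and \ref{local}, $v^\eps(s,x)\to u(T-s,x)$ in probability. Proposition \ref{equi} makes the convergence locally uniform.
\end{proof}

\begin{remark}
For the imaginary potential $iV$, Sections 3 and 4 are not needed. The same proof gives $u^\eps(t,x)\to e^{-\Sigma t}\Gamma_t*g(x)$ in probability at each point, under $\Hr$ and $Ec(0)^2<\infty$ alone. This includes the two dimensional case left open in \cite{GB}.
\end{remark}

\section{The case $\beta=0$ and the case $\alpha=0$, $d=1$}

Here $p=2$, and $\Ht$ reduces to $E\bar c^{\,\max(2,d/2)}<\infty$. Put
\[
R_M(x)=\int\Phi_M(t,x)dt\quad\text{if }\beta=0,\qquad\Psi_M(t)=\int\Phi_M(t,x)dx\quad\text{if }\alpha=0 .
\]
For $\beta=0$, apply Lemma \ref{fejer} to $L^{-1/2}$ times the length measures on $[0,L]\times\{x\}$ and $[0,L]\times\{0\}$, and let $L\to\infty$. This gives $|R_M-R_{M'}|\lesssim\omega(M)+\omega(M')$. So $R_M$ converges uniformly to a continuous covariance function $R$. In the same way, $\Psi_M\to\Psi$ uniformly on $[-T,T]$.

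Let $\dot W$ be the centered Gaussian noise with covariance
\[
\delta(t-t')R(x-x')\quad\text{if }\beta=0,\qquad\Psi(t-t')\delta(x-x')\quad\text{if }\alpha=0 .
\]
Its law is invariant under time reversal. For a Brownian path $X$ on $[s,T]$, the integral $W(X)=\int_s^T\dot W(r,X_r)dr$ is the Wiener integral of the occupation measure of $X$. An orthonormal expansion provides a jointly measurable version. Given the paths, these variables are centered Gaussian, with covariance
\[
\Theta(X,X')=\begin{cases}\displaystyle\int_{s\vee s'}^TR(X_r-X'_r)\,dr,&\beta=0,\\[8pt]
\displaystyle\int_\R\iint\Psi(r-r')L(dr,y)L'(dr',y)\,dy,&\alpha=0,
\end{cases}
\]
where $L,L'$ are the local times of the paths. Note that $E\,\E e^{4W(X)}=\E e^{8\Theta(X,X)}<\infty$. Indeed, $\Theta(X,X)$ is at most $TR(0)$ in the first case. In the second it is at most $T\Psi(0)\sup_yL(T,y)$, which has all exponential moments. As in \cite{PP}, the solution of the Stratonovich equation $\partial_tu=\frac12\Delta u+u\circ\dot W$, $u(0,\cdot)=g$, is understood as
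\begin{equation}\label{spde}
u(t,x)=\E\Big[g(x+B_t)\exp\int_0^t\dot W(t-s,x+B_s)ds\Big].
\end{equation}

\begin{theorem}\label{th-sto}
Let $\beta=0<\alpha$ and $d\ge1$, or $\alpha=0<\beta$ and $d=1$. Assume $\Hr$, and either $\Ht$ or $\Hm$. Then $u^\eps$ converges in law in $C(\R_+\times\R^d)$ to a continuous version of \eqref{spde}.
\end{theorem}
\begin{proof}
Let $X,X'$ be two paths, equal or independent, with measures $\mu,\mu'$. If $\beta=0$, the substitution $r'=r-\tau t$ and the continuity of the paths give
\[
\Theta_{\Phi_M}(\mu,\mu')\to\int_{s\vee s'}^TR_M(X_r-X'_r)dr .
\]
If $\alpha=0$, then $A^2=1/\ell$, and the occupation formula gives
\[
\Theta_{\Phi_M}(\mu,\mu')=\int_\R\int_\R\iint\Phi_M(r-r',w)L(dr,y)L'(dr',y-\ell w)\,dw\,dy .
\]
The local times are jointly continuous with compact support. So this converges a.s.\ to the expression for $\Theta(X,X')$ with $\Psi_M$ in place of $\Psi$. In both cases, Lemma \ref{fejer} and \eqref{occ1} now give $\Theta_\Phi(\mu,\mu')\to\Theta(X,X')$ in probability.

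Let $v_K(s,x)=\E_{s,x}[g_K(X_T)(e^{W(X)}\wedge K)]$. By Proposition \ref{joint}, for any points $z_1,\dots,z_k$, not necessarily distinct,
\[
E\prod_lv_K^\eps(z_l)\to E\prod_lv_K(z_l).
\]
These variables are bounded by $K^2$, so the finite dimensional laws of $v_K^\eps$ converge to those of $v_K$. Let $K\to\infty$, using \eqref{trunc} and Propositions \ref{ui} and \ref{local} for $v^\eps$, and dominated convergence for $v_K$. Tightness follows from Proposition \ref{equi}.
\end{proof}

\section{Necessity of the tail condition}

Let $\xi\ge0$ be a random variable with $E\xi^2<\infty$. Let $\Pi=\{(z_k,\xi_k)\}$ be a Poisson process on $\R^{1+d}\times\R_+$, whose intensity is the product of Lebesgue measure and the law of $\xi$. Let $\chi\ge\one_{[0,1]^{1+d}}$ be a bounded function with compact support, which may be smooth. The field
\begin{equation}\label{shot}
c(z)=\sum_k\xi_k\chi(z-z_k)-E\xi\int\chi
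\end{equation}
has a finite range of dependence, so it satisfies $\Hr$.

\begin{theorem}\label{th-nec}
Let $(\alpha,\beta,d)$ be as in Theorem \ref{th-det}, let $g\equiv1$, and let $c$ be given by \eqref{shot}. The following are equivalent:
\begin{itemize}
\item[(i)] $u^\eps(t,x)\to e^{\Sigma t}$ in probability, locally uniformly;
\item[(ii)] $E\xi^{d/2}<\infty$ and $P(\xi>r)=o(f(r))$;
\item[(iii)] $\Ht$ holds.
\end{itemize}
If $E\xi^{d/2}=\infty$, then $u^\eps(3,0)=\infty$ a.s.\ for every $\eps$. If $P(\xi>r)\ge r^{-p'}$ for some $p'<p$ and all large $r$, then $u^\eps(3,0)\to\infty$ in probability.
\end{theorem}
\begin{proof}
We have $\bar c\le C(1+S)$, where $S$ is the sum of a Poisson number $K$ of independent copies of $\xi$. Given $K\ge1$, the probability that $S>r$ is at most $KP(\xi>r/K)$, and $f(r/K)\le K^pf(r)$. So (ii) implies (iii) by dominated convergence. Theorem \ref{th-det} shows that (iii) implies (i).

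For the other statements we take $T=3$ and work with $v^\eps$; time reversal preserves the form \eqref{shot}, up to a translation of $\chi$. A point $(z,\xi)$ of $\Pi$ has a rescaled position $(s,y)$. It raises $V$ by at least $A\xi$ on $D=[s,s+\tau]\times(y+[0,\ell]^d)$. Suppose that $s\in[1,2]$. Let $F_1$ be the event that $X_s\in y+[\ell/4,3\ell/4]^d$. Let $F_2$ be the event that $(r,X_r)\in D$ for all $r\in[s,s+\tau]$. Standard Gaussian estimates give
\begin{equation}\label{cost}
\log\P_{0,0}(F_1)\ge-C(1+|y|^2+|\log\ell|),\qquad\log\P_{0,0}(F_2)\ge\log\P_{0,0}(F_1)-C(1+\tau/\ell^2).
\end{equation}

\emph{Step 1: the case $E\xi^{d/2}=\infty$.} For every $M$, there are a.s.\ infinitely many points with $s\in[1,2]$ and $\xi>M|y|^2$. Since $V\ge-CA$, each of them gives
\[
\log v^\eps(0,0)\ge\log\P_{0,0}(F_2)+A\tau\xi-CA .
\]
For fixed $\eps$ and large $M$, \eqref{cost} shows that the right-hand side is unbounded along these points.

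\emph{Step 2: adding a high point.} In regimes (I) and (II), let $H=A$ and $n=1$. In regime (III), let $H=1/(A\ell^2)$ and $n=\sqrt\tau/\ell$. In all cases $n^dNf(H)\asymp1$, as in the proof of Lemma \ref{scales}. Let $\Lambda$ be the set of points with $s\in[1,2]$, $|y|\le n$ and $\xi>MH$. Its intensity is
\begin{equation}\label{Lam}
|\Lambda|\asymp P(\xi>MH)/f(H).
\end{equation}
Add to $\Pi$ one independent point, drawn from the normalized intensity on $\Lambda$, and call $\tilde v$ the new solution. The law of the new process has density $\Pi(\Lambda)/|\Lambda|$ with respect to that of $\Pi$. This density has mean one and variance $1/|\Lambda|$.

Take any starting point and any event $F$ for the path, both depending only on the added point. Jensen's inequality gives
\begin{equation}\label{jensen}
\log\tilde v\ge\log\P(F)+\E[Y(V)\mid F]+AMH\,\E[\text{time spent in }D\mid F],
\end{equation}
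where $V$ is the original potential and $Y$ is the integral up to time $T$. By \eqref{R3}, \eqref{occ1} and the bound $\sum o_j^2\le T\tau$, we have for every $q\ge2$
\begin{equation}\label{rest}
E\big|\E[Y(V)\mid F]\big|\le C\min\big(A\sqrt\tau,\ C_q\P(F)^{-1/q}\big),
\end{equation}
conditionally on the added point. The constants do not depend on $M$.

\emph{Step 3: (i) implies (ii).} By Step 1, $E\xi^{d/2}<\infty$. Suppose that $P(\xi>r)$ is not $o(f(r))$. Then for each fixed $M$, \eqref{Lam} shows that $|\Lambda|$ is bounded below along some sequence $\eps\to0$. Along that sequence the density in Step 2 is bounded in $L^2$, so (i) also holds for $\tilde v$.

In regimes (I) and (II), start the path at time $s$ from the center of $y+[0,\ell]^d$, and let $F$ be the sure event. The starting point stays in a fixed compact set. The expected time in $D$ is at least $G(\tau)/C$. Hence $\log\tilde v\ge M/C-C$ at that point, with probability at least $1/2$. For large $M$ this contradicts (i).

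In regime (III), start from $(0,0)$ and take $F=F_2$. Since $AH\tau=n^2$ and $A\sqrt\tau\le n$, the estimates \eqref{cost}, \eqref{jensen} and \eqref{rest} give
\begin{equation}\label{blow}
\log\tilde v(0,0)\ge(M-C)n^2-O_P(n).
\end{equation}
Again this contradicts (i) for large $M$.

\emph{Step 4: divergence at a point.} Assume $P(\xi>r)\ge r^{-p'}$ for large $r$, and take $M=\eps^{-a}$ with $a>0$ small. By \eqref{Lam}, $|\Lambda|\to\infty$. So the laws of the two point processes are asymptotically equal in total variation, and it suffices to show that $\tilde v(0,0)\to\infty$ in probability. In regime (III) this follows from \eqref{blow}. In regimes (I) and (II), take $F=F_1$. Then
\[
\log\tilde v(0,0)\ge\eps^{-a}/C-C|\log\eps|-O_P(\eps^{-C/q}),
\]
which tends to infinity if $q$ is large.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} G. Bal, Homogenization with large spatial random potential, \emph{Multiscale Model. Simul.} 8 (2010); arXiv:0809.1045.
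\bibitem{B2} G. Bal, Convergence to homogenized or stochastic partial differential equations, \emph{Appl. Math. Res. Express} (2011).
\bibitem{BTW} Q. Berger, N. Torri, R. Wei, Non-directed polymers in heavy-tail random environment in dimension $d\ge2$, arXiv:2101.05949.
\bibitem{Br} R. C. Bradley, On the spectral density and asymptotic normality of weakly dependent random fields, \emph{J. Theoret. Probab.} 5 (1992), 355--373.
\bibitem{CGGK} J. T. Cox, A. Gandolfi, P. S. Griffin, H. Kesten, Greedy lattice animals I: upper bounds, \emph{Ann. Appl. Probab.} 3 (1993), 1151--1169.
\bibitem{DZ} P. S. Dey, N. Zygouras, High temperature limits for $(1+1)$-dimensional directed polymer with heavy-tailed disorder, \emph{Ann. Probab.} 44 (2016), 4006--4048.
\bibitem{GB} Y. Gu, G. Bal, Homogenization of parabolic equations with large time-dependent random potential, \emph{Stochastic Process. Appl.} 125 (2015); arXiv:1401.3806.
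\bibitem{GB2} Y. Gu, G. Bal, Weak convergence approach for parabolic equations with large, highly oscillatory, random potential, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 261--285.
\bibitem{HPP} M. Hairer, \'E. Pardoux, A. Piatnitski, Random homogenisation of a highly oscillatory singular potential, \emph{Stoch. PDE: Anal. Comp.} 1 (2013); arXiv:1303.1955.
\bibitem{IPP} B. Iftimie, \'E. Pardoux, A. Piatnitski, Homogenization of a singular random one-dimensional PDE, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 44 (2008); arXiv:0806.2518.
\bibitem{Le} K. L\^e, Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation, arXiv:2210.15736.
\bibitem{PP} \'E. Pardoux, A. Piatnitski, Homogenization of a singular random one-dimensional PDE with time-varying coefficients, \emph{Ann. Probab.} 40 (2012), 1316--1356; arXiv:0912.5277.
\bibitem{Pe} M. Peligrad, On the asymptotic normality of sequences of weak dependent random variables, \emph{J. Theoret. Probab.} 9 (1996), 703--715.
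\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{UP} S. Utev, M. Peligrad, Maximal inequalities and an invariance principle for a class of weakly dependent random variables, \emph{J. Theoret. Probab.} 16 (2003), 101--115.
\end{thebibliography}
\end{document}
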